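\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{exam}[prop]{Example}

\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cS{{\mathcal S}}
\def\ml{{\mathfrak l}}
\def\mm{{\mathfrak m}}
\def\mo{{\mathfrak o}}
\def\fp{{\mathfrak p}}
\def\fu{{\mathfrak u}}
\def\fU{{\mathfrak U}}
\def\KK{\boldsymbol{K}}
\DeclareMathOperator{\trdeg}{tr\,deg}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Homomorphisms and products of places]{Homomorphisms of multiplicative groups of fields and products of places}
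\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study homomorphisms of multiplicative groups of fields which map one-dimensional subfields into subfields of dimension at most $d$. In positive characteristic, with enough constants, we show that they are products of at most $d$ homomorphisms coming from places and valuations, modulo a subfield whose dimension is bounded in terms of $d$.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper we describe homomorphisms of multiplicative groups of fields which need not preserve algebraic dependence, but distort it by a bounded amount.

More precisely, let $K$ be a field, let $l\subseteq L$ be algebraically closed fields, and consider a homomorphism
$$
\psi:K^\times\to L^\times/l^\times .
$$
The target is a $\Q$-vector space, written multiplicatively. Working with algebraically closed fields is no restriction: if $l_0$ is algebraically closed in $L_0$, then $L_0^\times/l_0^\times$ embeds into $\bar L_0^\times/\bar l_0^\times$. For $S\subseteq L^\times/l^\times$, let $\dim S$ be the transcendence degree over $l$ of the field generated by lifts of the elements of $S$.

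The homomorphism $\psi$ preserves algebraic dependence if $\dim\psi(E^\times)\le1$ for all one-dimensional subfields $E\subseteq K$. Bogomolov, Rovinsky and Tschinkel \cite[Theorem 2]{BRT} proved that such a $\psi$, with $\dim\psi(K^\times)\ge2$, is governed by a valuation or by a subfield of $K$. They need a technical assumption (AD), which is automatic in positive characteristic. Function fields over $\bar\F_p$ had been treated in \cite{GTPG}, where $\psi$ is also identified, on a residue field, with a power of a field embedding. Injective and bijective homomorphisms are studied in \cite{BTM} and \cite{CP}; for related reconstruction theorems see \cite{Topaz} and \cite{BP}.

Homomorphisms preserving algebraic dependence are not closed under multiplication, and in general they do not include the norms of finite extensions. This leads us to replace the bound $1$ by an arbitrary bound $d$. The building blocks are as follows.

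\begin{defn}
The homomorphism $\psi$ is {\em elementary} if either it is trivial on the units of some valuation of $K$, or there exist a place $\sigma:K\to L\cup\{\infty\}$ and an $r\in\Q$ such that
$$
\psi(x)=\sigma(x)^r\quad\text{whenever}\quad\sigma(x)\ne0,\infty .
$$
\end{defn}

Trivial valuations and field embeddings are allowed. For an algebraically closed field $M$ with $l\subseteq M\subseteq L$, we refer to the induced map $K^\times\to L^\times/M^\times$ as $\psi$ {\em modulo} $M$. Our main result is:

\begin{thm}
\label{thm:main}
Assume that $K$ contains a finite field $k$ with at least $(4d+4)^{21}$ elements and that
\begin{equation}
\label{eqn:hyp}
\dim\{\psi(x-a)\mid a\in k\}\le d,\quad\text{for all } x\in K\setminus k.
\end{equation}
Then there exists an algebraically closed field $M$, with $l\subseteq M\subseteq L$ and
$$
\trdeg_l M\le(4d+4)^{12},
$$
such that $\psi$ modulo $M$ is a product of at most $d$ elementary homomorphisms.
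\end{thm}

There are no finiteness assumptions on $K$ or $L$, and no assumptions on the kernel of $\psi$ or the characteristic of $L$. Conversely, a product of $d$ elementary homomorphisms satisfies \eqref{eqn:hyp}, and the number of factors cannot be lowered (Example~\ref{exam:sharp}). The field $M$ accounts for homomorphisms with $\dim\psi(K^\times)\le d$, all of which satisfy \eqref{eqn:hyp}.

The theorem has a consequence for every field $K$ of characteristic $p>0$. Put
$$
\delta(n):=\sup\{\dim\psi(F^\times)\mid F\subseteq K,\ \trdeg_{\F_p}F\le n\},\quad n\ge1.
$$
This function grows either at most linearly or at least exponentially:

\begin{coro}
\label{coro:growth}
Let $K$ be any field of characteristic $p>0$. The following are equivalent:
\begin{itemize}
\item[(a)] $(4\delta(n)+4)^{21}\le p^n$, for some $n$;
\item[(b)] $\delta(n)=O(n)$;
\item[(c)] modulo a field of finite transcendence degree over $l$, $\psi$ is a finite product of elementary homomorphisms.
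\end{itemize}
If $K$ contains an infinite algebraic extension of $\F_p$, then they are also equivalent to $\delta(1)<\infty$, and they imply $\delta(n)=en+O(1)$, where $e$ is the least number of factors in {\rm(c)}.
\end{coro}

The proof uses a precise form of the case $d=1$. We include an argument which works in all characteristics and does not need (AD).

\begin{prop}
\label{prop:one}
Let $K$ be any field. Assume that $\psi$ is trivial on the prime field and that $\dim\{\psi(x),\psi(1-x)\}\le1$, for all $x\ne0,1$. Then there is a valuation $\nu$ of $K$ with $\psi(1+\mm_\nu)=1$ such that either $\dim\psi(\mo_\nu^\times)\le1$, or $\psi=\sigma^r$ on $\mo_\nu^\times$, for some $r\in\Q^\times$ and some place $\sigma$ with valuation $\nu$.
\end{prop}

Here $\mo_\nu$ and $\mm_\nu$ are the valuation ring and its maximal ideal. When $\dim\psi(K^\times)\ge2$, the first alternative gives case (V) of \cite[Theorem 2]{BRT}, and the second gives (P) or (VP).

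Some assumption on the constants is necessary in Theorem~\ref{thm:main}. Its conclusion fails for $\F_2(s,t)$ and for $\Q(s,t)$, even if all one-dimensional subfields have images of dimension $\le3$ (Example~\ref{exam:small}). We do not know whether, for $d\ge2$, the theorem holds with $k$ algebraically closed of characteristic zero. We do not claim that the exponents $21$ and $12$ are optimal.

The idea of the proof is to study the characters $w\circ\psi$, for valuations $w$ of $L$. Such a character maps every line in the projective space $\P(K)=K^\times/k^\times$ into an affine space of dimension $\le d$. For $d=1$ this is the setting of the theory of commuting pairs (see \cite{CommElts} and \cite[Theorem 3.1]{Topaz}). For larger $d$, two points no longer control the image of a line, and we argue differently:
\begin{itemize}
\item we attach to each finite-dimensional subspace of $K$ a typical value of the character;
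\item we transfer this function to a lattice-ordered group and apply a canonical Ramsey theorem, which produces finitely many valuations of $K$;
\item we specialize $\psi$ along a valuation $w$ for which their number is maximal. This splits $\psi$ into factors covered by Proposition~\ref{prop:one}.
\end{itemize}

\section{Basic field theory}
\label{sect:fields}

We refer to \cite[Chapter VI]{Bou} for valuation theory. The residue field of $\nu$ is denoted by $\KK_\nu$. Valuations of $L$ and of its subfields are always trivial on $l$. Elements of $L^\times/l^\times$ are algebraically independent if and only if some such valuation takes linearly independent values on them.

Let $\nu_1,\dots,\nu_e$ be valuations of $K$ and put $R=\bigcap\mo_{\nu_i}$. Each $\mo_{\nu_i}$ is a localization of $R$, and if the $\nu_i$ are pairwise incomparable, then $R\to\prod\KK_{\nu_i}$ is surjective.

A {\em character} is a homomorphism $\chi:K^\times\to V$ to a $\Q$-vector space. It {\em factors through} $\nu_1,\dots,\nu_e$ if $\chi(R^\times)=0$. Since $V$ is divisible, this means that $\chi=\sum\phi_i\circ\nu_i$, for some homomorphisms $\phi_i$ on the value groups. The least possible $e$ is the {\em weight} of $\chi$.

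For the same reason, $\psi$ is a product of $e$ elementary homomorphisms if and only if it has a {\em presentation of length $e$}. By this we mean valuations $\nu_1,\dots,\nu_e$, the first $s$ of which belong to places $\sigma_1,\dots,\sigma_s$ with values in $L$, and numbers $r_i\in\Q$, such that
$$
\psi=\sigma_1^{r_1}\cdots\sigma_s^{r_s}\quad\text{on}\quad R^\times .
$$
In characteristic $p>0$, Abhyankar's inequality gives
\begin{equation}
\label{eqn:abh}
\dim\psi(F^\times)\le e\trdeg_{\F_p}F,\qquad \rk\chi(F^\times)\le e\trdeg_{\F_p}F,
\end{equation}
for all subfields $F\subseteq K$, if $\psi$ has a presentation of length $e$ and $\chi$ has weight $\le e$.

A place is {\em nonconstant} if it takes a value in $L\setminus l$. Two places are {\em equivalent} if they differ by an integral power of the Frobenius automorphism of $L$.

\begin{lemm}
\label{lemm:indep}
Let $K$ have characteristic $p>0$, and let $R$ and $\sigma_1,\dots,\sigma_s$ be as above, with all $\sigma_j$ nonconstant. Assume that $\prod\sigma_j^{r_j}:R^\times\to L^\times/l^\times$ is trivial and that $r_1\ne0$. Then $\sigma_1$ is equivalent to some $\sigma_j$ with $j\ne1$.
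\end{lemm}

\begin{proof}
We may assume that $r_j\in\Z$ and $r_1>0$. For $u\in R$, we have $P(u)\in R^\times$ for all but finitely many monic irreducible $P\in\F_p[T]$. In particular, each induced map $\bar\sigma_j:R^\times\to L^\times/l^\times$ has infinite rank.

{\em Step 1.} Let $u\in R$ and $\sigma_1(u)\notin l$. We claim that $\sigma_j(u)=\sigma_1(u)^{p^a}$, for some $j\ne1$ and $a\in\Z$.

Let $Y\subseteq\mathbb A^s$ be the variety over $l$ with generic point $(\sigma_j(u))_j$, and let $T_j$ be the coordinates. If the claim fails, none of the functions
\begin{equation}
\label{eqn:frob}
T_j-T_1^{p^a},\quad T_1-T_j^{p^a}\qquad(j\ne1,\ a\ge0)
\end{equation}
vanishes identically on $Y$. Over an uncountable algebraically closed extension of $l$, choose an irreducible curve $Y'\subseteq Y$ with the same property, on which $T_1$ is not constant.

For almost all $P$, the function $\prod P(T_j)^{r_j}$ is a nonzero constant on $Y$. Clearing denominators, we see that every zero of $P(T_1)$ on $Y$ is a zero of some $P(T_j)$, $j\ne1$. Hence all but $O(1)$ elements of $\F_{p^n}$ are values of $T_1$ at points of $Y'$ where one of the functions \eqref{eqn:frob} with $a\le n/2$ vanishes. By B\'ezout's theorem there are only $O(p^{n/2})$ such points, a contradiction for large $n$.

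{\em Step 2.} Thus $s\ge2$, and at each $u\in R^\times$ one of the quadratic maps $\bar\sigma_1(u)\wedge\bar\sigma_j(u)$, $j\ne1$, vanishes; the exterior product is over $\Q$. Finitely many nonzero polynomials have a common integral nonzero, so one of these maps vanishes identically. Since $\bar\sigma_1$ has rank $\ge2$, it follows that $\bar\sigma_j=\bar\sigma_1^{\,\lambda}$, with $\lambda\in\Q^\times$.

Apply Step 1 to this relation. For $u\in R$ with $\sigma_1(u)\notin l$ we get $\sigma_j(u)=\sigma_1(u)^{p^a}$, and evaluating at $P(u)$ shows that $p^a=\lambda$. Such $u$ generate $R$ additively. Hence $\sigma_j=\sigma_1^{p^a}$ on $R$, and, after localizing, on $K$.
\end{proof}

A presentation is {\em reduced} if its places are nonconstant and pairwise inequivalent and its exponents are nonzero. Any presentation can be reduced without changing its valuations, by collecting equivalent places and omitting trivial factors. By Lemma~\ref{lemm:indep}, the pairs $(\sigma_i,r_i)$ in a reduced presentation are determined by $\psi$, up to order and the substitutions $(\sigma,r)\mapsto(\sigma^{p^a},p^{-a}r)$.

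\begin{exam}
\label{exam:sharp}
Let $K=\bar\F_p(t_1,t_2,\dots)$, $l=\bar\F_p$, and
$$
\psi(f)=\prod_{i=1}^df(t_{i1},t_{i2},\dots),
$$
with independent variables $t_{ij}$. The elements $\psi(t_j-a)$, $a\in\bar\F_p$, generate the field of symmetric functions of $t_{1j},\dots,t_{dj}$. Thus $\delta(n)=dn$. By \eqref{eqn:abh}, at least $d$ elementary factors are needed modulo any field of finite transcendence degree.
\end{exam}

\begin{exam}
\label{exam:small}
Let $K=\F_q(s,t)$, let $\nu_n$ be the order of vanishing along the curve $t=s^n$, and put
$$
\psi(f)=\prod_{n\ge1}T_n^{\nu_n(f)},
$$
with independent variables $T_n$. By L\"uroth's theorem, each one-dimensional subfield of $K$ lies in some $\F_q(x)$. Since $\F_q$ is algebraically closed in $\KK_{\nu_n}$, the restriction of $\nu_n$ to $\F_q(x)$ is a multiple of the order at a point of $\P^1(\F_q)$. Thus $\delta(1)\le q+1$. However, $\dim\psi(K^\times)=\infty$, so Abhyankar's inequality excludes property (c) of Corollary~\ref{coro:growth}.

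For an example over $\Q$, take $q=2$, let $v$ be the $2$-adic Gauss valuation of $\Q(s,t)$, and apply $\psi$ to the residue of $2^{-v(f)}f$. One-dimensional subfields of $\Q(s,t)$ have residue fields of transcendence degree $\le1$, hence images of dimension $\le3$. The whole image is again infinite-dimensional.
\end{exam}

\section{Lattice-ordered groups}
\label{sect:lattice}

In Sections~\ref{sect:lattice}--\ref{sect:lines}, $k\subseteq K$ is a finite field with $q$ elements and $\cS$ is the set of nonzero finite-dimensional $k$-subspaces of $K$. Characters and valuations are trivial on $k^\times$, so they are functions on $\P(K)$. Every line in $\P(K)$ is a multiplicative shift of a line
$$
\ml(1,x)=\{1\}\cup\{x-a\mid a\in k\}.
$$
For a valuation $\nu$ and $U\in\cS$, let $\nu(U)$ be the minimum of $\nu$ on $U$. It is attained outside a proper subspace. In particular, a line has at most one point where $\nu$ is not minimal, the {\em special point} of $\nu$.

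A {\em star} is a family $U_1,\dots,U_n\in\cS$, with $2\le n\le q$, of the form
$$
U_j=\sum_{i\ne j}W_i,\qquad W_1,\dots,W_n\in\cS.
$$
Fix distinct $a_1,\dots,a_n\in k$, choose $u_i\in W_i$ uniformly and independently, and put
$$
f_j=\sum_i(a_j-a_i)u_i=a_j\sum_iu_i-\sum_ia_iu_i.
$$
We call $(f_j)$ the {\em random pencil} of the star. Each $f_j$ is uniformly distributed in $U_j$. The $f_j$ are either all proportional, or distinct points of one line.

Let $\cD$ be the Grothendieck group of $\cS$ under multiplication of subspaces, written additively. Thus $[U]=[U']$ if and only if $UW=U'W$ for some $W\in\cS$. The rule
$$
([U]-[W])\vee([U']-[W])=[U+U']-[W]
$$
makes $\cD$ an abelian lattice-ordered group; this construction goes back to Lorenzen \cite{Lor}. We write $[x]=[kx]$, for $x\in K^\times$.

Elements $E_j\ge0$ are {\em disjoint} if $E_i\wedge E_j=0$ for $i\ne j$; some of them may be zero. An {\em ideal} is a convex subgroup which is a sublattice, and a {\em prime} is a proper ideal with totally ordered quotient. We use the following standard properties of abelian lattice-ordered groups \cite[Chapter 1]{AF}:
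\begin{itemize}
\item They are torsion-free, and the sum of disjoint elements is their supremum.
\item A sum of ideals is an ideal. Finite disjoint families lift from quotients: replace positive lifts $E_j$ by $(E_j-\bigvee_{i\ne j}E_i)\vee0$.
\item Every prime of an ideal $\cI$ is the intersection of $\cI$ with a prime of the ambient group. A prime containing a finite intersection of ideals contains one of them.
\item The minimal primes intersect in $0$. If $\fp$ is a minimal prime and $D\in\fp$, then some positive element outside $\fp$ is disjoint from $|D|$.
\end{itemize}
A nontrivial valuation $\nu$ defines a homomorphism of lattice-ordered groups $[U]\mapsto-\nu(U)$, whose kernel $\fp_\nu$ is a prime of $\cD$. Conversely, a prime $\fp$ defines the valuation $x\mapsto-[x]\bmod\fp$. These constructions are mutually inverse, and $\fp_\mu\subseteq\fp_\nu$ if and only if $\mo_\mu\subseteq\mo_\nu$. For trivial $\nu$ we put $\fp_\nu=\cD$.

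An ultralimit {\em over finite subsets} is taken along an ultrafilter which contains, for each finite subset, the collection of its finite supersets. An ultrapower of a vector space is regarded as a vector space over the ultrapower of the field. Then ultralimits preserve linear dependence and independence of finite families.

\begin{lemm}
\label{lemm:transfer}
Let $\chi:K^\times\to V$ be a character and let $g:\cS\to V$ satisfy $g(xU)=g(U)+\chi(x)$. Then there is a map $g^*:\cD\to V^*$ to an ultrapower of $V$ such that:
\begin{enumerate}
\item $g^*(D+[x])=g^*(D)+\chi(x)$;
\item for disjoint $E_1,\dots,E_n$, $2\le n\le q$, the tuple $(g^*(D-E_j))_j$ is an ultralimit of tuples $(g(U_j))_j$, where $(U_j)$ is a star and $[U_j]+E_j$ does not depend on $j$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\Sigma\subset\cD$ and $X\subset K^\times$ be finite. Write the elements of $\Sigma$ with a common denominator, $D=[U(D)]-[W]$. Consider the finitely many relations
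$$
U(D\vee D')=U(D)+U(D'),\qquad U(D+[x])=xU(D),
$$
with $x\in X$ and all arguments in $\Sigma$. They hold in $\cD$, so they hold in $\cS$ after multiplying all $U(D)$ by one suitable subspace. Let $g^*(D)$ be the ultralimit of $g(U(D))$ over $(\Sigma,X)$. This gives (1). For (2), put $D_i=D-\sum_{j\ne i}E_j$. Then $D-E_j=\bigvee_{i\ne j}D_i$, so that $U(D-E_j)=\sum_{i\ne j}U(D_i)$ for large $\Sigma$.
\end{proof}

We will need the canonical form of Gallai's theorem, due to Deuber, Graham, Pr\"omel and Voigt \cite{DGPV}. It states that for any map $G$ on $\Z^t$ and any finite $\Sigma\subset\Z^t$ there exist $D_0\in\Z^t$, an integer $n\ge1$, and a subspace $\cH\subseteq\Q^t$ such that
$$
G(D_0+nD)=G(D_0+nD')\iff D-D'\in\cH,\quad\text{for }D,D'\in\Sigma.
$$

\begin{lemm}
\label{lemm:gallai}
Let $G$ be any map on an ideal $\cI\subseteq\cD$. Then there exist a subgroup $\cH\subseteq\cI$ and an ultralimit $G^*$ of maps $D\mapsto G(D_0+nD)$, with $D_0\in\cI$ and $n\ge1$, such that
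$$
G^*(D)=G^*(D')\iff D-D'\in\cH.
$$
\end{lemm}

\begin{proof}
For each finite $\Sigma\subset\cI$, apply the theorem above in the free abelian group generated by $\Sigma$, obtaining $\cH_\Sigma$. Take the ultralimit over $\Sigma$, and let $\cH$ consist of the elements lying in almost all $\cH_\Sigma$.
\end{proof}

\begin{lemm}
\label{lemm:dich}
Let $\cH$ be a subgroup of an ideal $\cI\subseteq\cD$, let $\cJ$ be the largest ideal contained in $\cH$, and let $n\ge1$. Then one of the following holds:
\begin{itemize}
\item[(a)] $\cJ$ is the intersection of $\cI$ with fewer than $n$ primes.
\item[(b)] There is an intersection $\cI'$ of $\cI$ with $n$ primes with the following property. For each finite $\Sigma\subset\cI'$ there exist positive $B_1,\dots,B_n\in\cI\setminus\cH$ which, modulo $\cJ$, are disjoint from each other and from all $|D|$, $D\in\Sigma$.
\end{itemize}
\end{lemm}

\begin{proof}
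We work in $\cI/\cJ$. If it has fewer than $n$ minimal primes, we are in Case (a). Otherwise, let $\fp_1,\dots,\fp_n$ be distinct minimal primes and $\cI'$ the preimage of their intersection. Since they are incomparable, there are positive $C_i\notin\fp_i$ lying in all $\fp_j$, $j\ne i$. Choose positive $C_i'\notin\fp_i$ disjoint from $\sum_{j\ne i}C_j+\sum_{D\in\Sigma}|D|$. The elements $C_i\wedge C_i'$ are nonzero and have the required disjointness. The ideal generated by $C_i\wedge C_i'$ is not contained in $\cH/\cJ$, so it contains a positive $B_i\notin\cH/\cJ$.
\end{proof}

\section{Sums of flag maps}
\label{sect:flag}

Flag homomorphisms, which are constant on each line outside one point, factor through a valuation \cite{CommElts}. We need a version with several exceptional points.

\begin{prop}
\label{prop:flag}
Let $\chi$ be a character and $\nu_1,\dots,\nu_s$ valuations of $K$. Let $e=s+t$ and $q\ge6(e+1)^2$. Assume that on every line $\chi$ is constant outside the special points of the $\nu_i$ and at most $t$ further points. Then $\chi$ factors through $\nu_1,\dots,\nu_s$ and at most $t$ further valuations.
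\end{prop}

\begin{proof}
Let $U\in\cS$. A random pair of distinct points of $\P(U)$ is a random pair on a random line. Hence $\chi$ agrees at two independent random points of $\P(U)$ with probability $\ge1-2e/q$, and it takes some value $g(U)$ on a proportion $\ge1-2e/q$ of the points. This value is unique, so $g(xU)=g(U)+\chi(x)$.

A random $f\in U$ satisfies
$$
f\ne0,\qquad\chi(f)=g(U),\qquad\nu_i(f)=\nu_i(U)\quad(1\le i\le s)
$$
with probability $\ge1-(3e+1)/q$. For a star with $2t+2$ members, there is therefore a pencil in which every $f_j\in U_j$ has these properties. If each $\nu_i(U_j)$ is independent of $j$, then the $f_j$ are proportional or are nonspecial points of a line. So all but at most $t$ of the $g(U_j)$ coincide.

Put $\cI=\bigcap\fp_{\nu_i}$. Apply Lemma~\ref{lemm:transfer}, and then Lemma~\ref{lemm:gallai} to the restriction of $g^*$ to $\cI$. We obtain a map $G$ on $\cI$, whose fibers are the cosets of a subgroup $\cH$, such that:
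\begin{enumerate}
\item if $[x]\in\cH$, then $\chi(x)=0$;
\item for disjoint $E_1,\dots,E_{2t+2}\in\cI$, all but at most $t$ of the $G(-E_j)$ coincide.
\end{enumerate}
Here we used that $V$ is torsion-free and that positive multiples of disjoint elements are disjoint.

Apply Lemma~\ref{lemm:dich} with $n=t+1$. In Case (b) we get, after lifting, $t+1$ disjoint elements outside $\cH$. Together with $t+1$ zeros they contradict (2). Thus we are in Case (a), and the claim follows from (1).
\end{proof}

\begin{lemm}
\label{lemm:canon}
Let $\chi$ have weight $e<q/2$. Then $\chi$ factors through pairwise incomparable valuations $\nu_1,\dots,\nu_e$ with the following property: whenever $\chi$ factors through $\mu_1,\dots,\mu_e$, we have $\mo_{\mu_i}\subseteq\mo_{\nu_i}$, after renumbering.
\end{lemm}

\begin{proof}
Write $\chi=\sum_{i=1}^e\phi_i\circ\mu_i$. The formula $g([U])=\sum\phi_i(\mu_i(U))$ defines a homomorphism on $\cD$ with $g([x])=\chi(x)$. It depends only on $\chi$, since $\chi$ takes the value $g([U])$ on more than half of $U$. Let $\cJ$ be the largest ideal in the kernel of $g$; it contains $\bigcap\fp_{\mu_i}$.

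Each minimal prime over $\cJ$ contains some $\fp_{\mu_i}$. Two of them cannot contain the same $\fp_{\mu_i}$, since they would be comparable. So there are at most $e$ of them. Their intersection is $\cJ$, so $\chi$ factors through the corresponding valuations, and there are exactly $e$. These valuations have the required property.
\end{proof}

\section{Restriction to lines}
\label{sect:lines}

Here we fix $d\ge1$ and put
$$
b=4(d+1),\qquad m=b^3.
$$
We assume that $q\ge m$ and that $\chi:K^\times\to V$ is a character which maps every line into an affine subspace of dimension $\le d$. Put $v(f)=(1,\chi(f))\in\Q\oplus V$. On each line these vectors span a space of dimension $\le d+1$.

The next lemma is in the spirit of the rank bounds of \cite{BDWY}. Its proof uses radial isotropic position (see \cite{Barthe}, \cite{Forster}, and \cite{DSW}).

\begin{lemm}
\label{lemm:conc}
For each $U\in\cS$ there is a nonzero subspace $N(U)\subseteq\Q\oplus V$ of dimension $\le b$ with the following property. If $N'$ is a subspace not containing $N(U)$, then, with probability $\ge1/b$, a random $f\in U$ is nonzero and $v(f)\in N(U)\setminus N'$.
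\end{lemm}

\begin{proof}
Let $\mu(N)$ be the proportion of $x\in\P(U)$ with $v(x)\in N$. Choose $N=N(U)$ maximizing $\mu(N)/\dim N$, and call the maximum $\lambda$. If $N\not\subseteq N'$, then
$$
\mu(N)-\mu(N\cap N')\ge\lambda(\dim N-\dim N\cap N')\ge\lambda .
$$
Also $\dim N\le1/\lambda$. So it suffices to prove $\lambda\ge2/b$, and we may assume $\dim U\ge2$.

{\em Step 1.} Identify the real span of the $v(x)$ with $\R^h$. Fix $\epsilon>0$ and consider, on positive definite quadratic forms, the function
$$
\Phi(Q)=\E_x\log Q(v(x))-(\lambda+\epsilon)\log\det Q+\operatorname{tr}Q,
$$
where $\E_x$ is the average over $\P(U)$. We claim that $\Phi$ has a minimum.

Take a minimizing sequence, with eigenvalues $t_1\le\dots\le t_h$. We may assume that the corresponding orthonormal eigenbases converge. Let $N_i$ be the span of the first $i$ limit vectors. If $v(x)\in N_i\setminus N_{i-1}$, then eventually $Q(v(x))\ge ct_i$, with $c>0$ fixed. Put
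$$
S_i=\mu(N_i)-(\lambda+\epsilon)i\le-\epsilon.
$$
Summation by parts gives
$$
\Phi(Q)\ge\epsilon\log(t_h/t_1)+S_h\log t_h+t_h-O(1).
$$
Hence all eigenvalues stay in a compact subset of $(0,\infty)$, which proves the claim.

{\em Step 2.} At a minimum $Q$, differentiate in the direction $\ell^2$, where $\ell$ is a linear form. This gives
$$
\E_x\frac{\ell(v(x))^2}{Q(v(x))}\le(\lambda+\epsilon)\,Q^{-1}(\ell),
$$
with $Q^{-1}$ the dual form. Let $c(x,y)$ be the cosine of the $Q$-angle between $v(x)$ and $v(y)$. Then the mean of $c(x,y)^2$ over all pairs is $\le\lambda+\epsilon$. Since $c(x,x)=1$, the same holds for pairs of distinct points.

On a line, the symmetric matrix $(c(x,y))$ has trace $q+1$ and rank $\le d+1$. So the sum of the squares of its entries is $\ge(q+1)^2/(d+1)$. Removing the diagonal and averaging over lines, we obtain
$$
\lambda+\epsilon\ge\frac1{d+1}-\frac1{q+1}\ge\frac2b.\qedhere
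$$
\end{proof}

\begin{lemm}
\label{lemm:star}
There is a map $g:\cS\to V$, with $g(xU)=g(U)+\chi(x)$, such that $g(U_1),\dots,g(U_m)$ are affinely dependent for every star $U_1,\dots,U_m$.
\end{lemm}

\begin{proof}
For one $U$ in each $K^\times$-orbit, choose $N(U)$, and then $g(U)$ with $(1,g(U))\in N(U)$. Extend both choices equivariantly, with $x$ acting on $\Q\oplus V$ by $(t,v)\mapsto(t,v+t\chi(x))$. This is consistent: if $xU=U$, then $x$ is algebraic over $k$, so $\chi(x)=0$.

Suppose that the vectors $(1,g(U_j))$ are linearly independent for some star. We enlarge a subspace $N'$ step by step, starting from $0$. As long as $\dim N'\le m/2$, at least $m/2$ of the $N(U_j)$ are not contained in $N'$. By Lemma~\ref{lemm:conc}, some pencil then has $v(f_j)\in N(U_j)\setminus N'$ for at least $m/(2b)$ indices $j$. Add these vectors to $N'$.

Each step raises $\dim N'$ by at most $d+1=b/4$. It raises $\sum_j\dim(N(U_j)\cap N')$ by at least $m/(2b)$, and this sum never exceeds $mb$. So there are at most $2b^2$ steps, after which $\dim N'\le b^3/2=m/2$. But then another step is possible, a contradiction.
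\end{proof}

\begin{prop}
\label{prop:local}
There is a subspace $N\subseteq V$ of dimension $<m$ such that $\chi$ modulo $N$ has weight $\le m^3$.
\end{prop}

\begin{proof}
A {\em system of dimension $s$} on an ideal $\cI\subseteq\cD$ is a map $G$ from $\cI$ to the set of $s$-dimensional subspaces of a vector space, over some field, such that for all $D\in\cI$:
\begin{itemize}
\item[(S1)] if $E_1,\dots,E_m\in\cI$ are disjoint and $v_j\in G(D-E_j)$, then $v_1,\dots,v_m$ are linearly dependent;
\item[(S2)] if $[x_1],\dots,[x_n]\in\cI$ and the $\chi(x_i)$ are linearly independent, then $\sum_iG(D+[x_i])$ has dimension $\ge n$.
\end{itemize}
Taking all $E_j=0$ shows that $s<m$. By Lemmas~\ref{lemm:star} and~\ref{lemm:transfer}, the lines spanned by $(1,g^*(D))$ form a system of dimension $1$ on $\cD$. Choose $s$ maximal such that there is a system $G$ of dimension $s$ on an intersection $\cI$ of at most $(s-1)m^2$ primes.

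Both conditions are preserved by substitutions $D\mapsto D_0+nD$ and by ultralimits. By Lemma~\ref{lemm:gallai}, we may assume that the fibers of $G$ are the cosets of a subgroup $\cH$. Apply Lemma~\ref{lemm:dich} with $n=m^2$.

In Case (a), $G$ is constant on $\cJ$, an intersection of at most $m^3$ primes. By (S2), the $\chi(x)$ with $[x]\in\cJ$ span a space $N$ of dimension $\le s<m$. This proves the proposition.

It remains to exclude Case (b), by constructing a system of dimension $s+1$ on $\cI'$. Since $G$ is $\cJ$-invariant and disjoint families lift, (S1) also holds for families which are disjoint modulo $\cJ$. Fix a finite $\Sigma\subset\cI'$, and let $B_1,\dots,B_{m^2}$ be as in Case (b).

Let $D\in\cI'$. Since $B_i\notin\cH$, we can choose
$$
z_i\in G(D-B_i)\setminus G(D).
$$
By (S1), these $m^2$ vectors span a space of dimension $<m$. Remove from the list a basis of its span, then a basis of the span of what remains, and so on, $m$ times. Some vector $z$ is left. Put $G'(D)=G(D)+\langle z\rangle$. This space has dimension $s+1$, and there are $m$ disjoint sets $I$ of indices, depending on $D$, for each of which
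\begin{equation}
\label{eqn:robust}
G'(D)\subseteq G(D)+\sum_{i\in I}G(D-B_i).
\end{equation}
Clearly, $G'$ satisfies (S2).

We check (S1) for $G'$, for disjoint $E_1,\dots,E_m\in\Sigma$. Suppose that $v_j\in G'(D-E_j)$ are linearly independent. We replace them one at a time, keeping them independent, by vectors in $G(D-E_j)$ or in $G(D-E_j-B_{i(j)})$, with distinct indices $i(j)$. This is possible: at each stage fewer than $m$ indices have been used, so \eqref{eqn:robust} holds at $D-E_j$ with a set $I$ avoiding them, and one of its summands is not contained in the span of the other $m-1$ vectors. The resulting elements $E_j$ or $E_j+B_{i(j)}$ are disjoint modulo $\cJ$. This contradicts (S1) for $G$.

The ultralimit of the maps $G'$ over $\Sigma$ is thus a system of dimension $s+1$ on $\cI'$, contrary to the choice of $s$.
\end{proof}

\section{Algebraic dependence}
\label{sect:one}

In this section we prove Proposition~\ref{prop:one}; the field $K$ is arbitrary. We use two ideas from earlier work: intersections of shifted one-dimensional subfields \cite{BTM}, and the construction of the unit group from elements at which $\psi$ is not a flag map \cite{GTPG}, \cite{BRT}.

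For $X\in L^\times/l^\times$, put $\langle X\rangle=\overline{l(X)}^\times/l^\times$. Two such groups coincide or intersect trivially. The hypothesis says that
\begin{equation}
\label{eqn:st}
\psi(x-y)\in\psi(y)\langle\psi(x/y)\rangle,\quad\text{if }\psi(x)\ne\psi(y).
\end{equation}
We call $x,y\in K^\times$ {\em independent} if their images are algebraically independent. Let $\fu$ be the set of $x\ne0,1$ such that $1,\psi(x),\psi(1-x)$ are distinct. It is stable under $x\mapsto1-x$ and $x\mapsto1/x$, and these substitutions preserve $\langle\psi(x)\rangle$.

We recall a theorem of Arason, Elman and Jacob \cite[Theorem 2.16]{AEJ}. Let $T\subseteq K^\times$ be a subgroup containing $-1$, and let $H$ be generated by $T$ and all $x\notin T$ with $1-x\notin T\cup xT$. Then there is a valuation $\nu$ such that $1+\mm_\nu\subseteq T$ and $\mo_\nu^\times$ lies in a group containing $H$ with index $\le2$.

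For $T=\ker\psi$, the group $H$ is generated by $T$ and $\fu$. If no two elements of $\fu$ are independent, this gives the first alternative of Proposition~\ref{prop:one}. {\em From now on we assume that $\fu$ contains two independent elements.}

An element $x\in\fu$ is {\em toric} if $\psi(1-x)=\psi(x)^a$, with $a\in\Q\setminus\{0,1\}$. It is {\em of type $(\xi,r)$}, with $\xi\in L\setminus l$ and $r\in\Q^\times$, if
$$
\psi(x)=\xi^r,\qquad\psi(1-x)=(1-\xi)^r.
$$
If $L$ has characteristic $p>0$, we use Frobenius to make $r$ a $p$-adic unit.

With this normalization the type is unique. Indeed, let $(\xi_1,r_1)$ be another one, and take a valuation $w$ with $w(\xi)>0$. Then $w(\xi_1)\ne0=w(1-\xi_1)$, so $w(\xi_1)>0$. The lift $1-\xi_0\in1+\mm_w$ of $\psi(1-x)$ satisfies
\begin{equation}
\label{eqn:lead}
\xi_0\in r\xi(1+\mm_w),
\end{equation}
and likewise for $(\xi_1,r_1)$. Thus $w(\xi)=w(\xi_1)$, whence $r=r_1$ and $\xi_1/\xi\in l$. By \eqref{eqn:lead}, $\xi_1=\xi$.

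\begin{lemm}
\label{lemm:ratio}
Let $x,y\in\fu$ be independent. Then $x/y\in\fu$. If $x/y$ is not toric, then:
\begin{enumerate}
\item $x$ and $y$ are not toric, and $x/y$ has a type;
\item if $x,y$ have types $(\xi,r)$, $(\eta,s)$, then $r=s$ and $x/y$ has type $(\xi/\eta,r)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $X,X',Y,Y',Z$ be the images of $x,1-x,y,1-y,x-y$, and put $T=X/Y$. By \eqref{eqn:st},
\begin{equation}
\label{eqn:five}
Z/Y\in\langle T\rangle,\qquad Z/Y'\in\langle X'/Y'\rangle.
\end{equation}
If $Z=Y$, then $Y/Y'\in\langle Y\rangle\cap\langle X'/Y'\rangle=1$, which is false. Similarly $Z\ne X$. Thus $x/y\in\fu$.

Assume that $Z/Y\notin T^\Q$. Choose a valuation $w$ of $L$, trivial on $\overline{l(T)}$, with $w(X)=w(Y)\ne0$; either sign is possible. Write $f\approx g$ if $f/g$ has a lift in $1+\mm_w$. This relation is compatible with rational powers, and:
\begin{itemize}
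\item on $\langle T\rangle$ it is equality;
\item if $w(f)\ne0$ and $g\in\langle f\rangle$, then $g\approx f^c$, for some $c\in\Q$;
\item if $f\approx T^c$ with $c\ne0$, then $w$ vanishes on $\langle f\rangle$.
\end{itemize}
We have $w(Z)=w(Y)$. By the first property, $Z$ is not equivalent to a monomial in $X,Y$ with rational exponents.

Write $X'\approx X^a$ and $Y'\approx Y^{a'}$. If $a\ne a'$, then $w(X'/Y')\ne0$, and \eqref{eqn:five} makes $Z$ equivalent to a monomial. So $a=a'$. If $a\ne0$, then $X'/Y'\approx T^a$, so $w(Z)=w(Y')$ and $a=1$. In particular, $x$ and $y$ are not toric. Replacing $(x,y)$ by $(1/y,1/x)$ preserves $x/y$ and changes $a$ to $1-a$. So we may assume $a=0$.

Lift $X',Y'$ to $1-\xi_0,1-\eta_0\in1+\mm_w$. Then $\xi_0\approx X^\alpha$ and $\eta_0\approx Y^\beta$, with $\alpha,\beta\ne0$. The group $\langle X'/Y'\rangle$ contains $(\eta_0-\xi_0)/(1-\eta_0)$, which has positive valuation. By \eqref{eqn:five},
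$$
Z\approx(\eta_0-\xi_0)^\gamma,\quad\text{for some }\gamma\in\Q.
$$
If $\alpha\ne\beta$, this is equivalent to a monomial. Hence $\alpha=\beta$, and $\xi_0/\eta_0\in\zeta(1+\mm_w)$ for a unique lift $\zeta$ of $T^\alpha$. Then $Z\approx(Y^\alpha(1-\zeta))^\gamma$, and comparing valuations gives $\alpha\gamma=1$. Therefore
$$
T=\zeta^\gamma,\qquad Z/Y=(1-\zeta)^\gamma,
$$
which proves (1).

For (2), choose the sign so that $w(\xi)>0$. Then $a'=a=0$, so $w(\eta)>0$. By \eqref{eqn:lead}, $\alpha=1/r$ and $\beta=1/s$. Thus $r=s=\gamma$ and $\zeta=\xi/\eta$.
\end{proof}

If $x,y\in\fu$ are independent, so are $xy,y\in\fu$, and $x=(xy)/y$. The lemma therefore leaves two possibilities:
\begin{itemize}
\item Every $x\in\fu$ has a type $(\sigma(x),r)$, with one and the same $r$. Put $\Lambda=L$.
\item Every $x\in\fu$ is toric, $\psi(1-x)=\psi(x)^a$. Put $\sigma(x)=a/(a-1)$ and $\Lambda=\Q$.
\end{itemize}
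In both cases $\sigma(x)\in\Lambda^\times$ depends only on $\psi(x)$ and $\psi(1-x)$, and
\begin{equation}
\label{eqn:sigma}
\sigma(1-x)=1-\sigma(x),\qquad\sigma(1/x)=1/\sigma(x),\qquad\sigma(x/y)=\sigma(x)/\sigma(y),
\end{equation}
the last for independent $x,y$. To see the last identity in the toric case, let $a,a',c$ be the exponents of $x,y,x/y$. By \eqref{eqn:five}, $(c,1-c-a')$ is proportional to $(a,-a')$. So $c(a-a')=a(1-a')$, which gives the identity.

\begin{proof}[End of the proof of Proposition~\ref{prop:one}]
Let $\fU$ be the group generated by $\fu$.

{\em Step 1.} We extend $\sigma$ to $\fU$. For independent $x,y\in\fu$ and coprime $i,j$, the Euclidean algorithm shows that $x^iy^j\in\fu$. The pairs $(i,j)$ for which $\psi(x^iy^j)$ lies in a given coset of a group $\langle X\rangle$ are collinear. Hence there exist $t\in\fu$ with $\psi(t)$ outside any prescribed finite union of such cosets. We call them {\em general}.

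Let $h=x_1\cdots x_n$, with $x_i\in\fu$. For general $t$, each $x_i$ is independent of $x_{i+1}\cdots x_nt$. So $ht\in\fu$ and $\sigma(ht)=\sigma(x_1)\cdots\sigma(x_n)\sigma(t)$. Thus $\sigma$ extends to a homomorphism $\fU\to\Lambda^\times$. The identity $-1=(1-x)x^{-1}(1-1/x)^{-1}$ shows that $-1\in\fU$ and $\sigma(-1)=-1$.

{\em Step 2.} Call $z$ {\em small} if $\psi(z)\ne1=\psi(1-z)$. If $\psi(z)\ne1$, then exactly one of the following holds: $z\in\fu$, $z$ is small, $1/z$ is small.

Let $z$ be small and independent of $t\in\fu$. Applying \eqref{eqn:st} to $1-t$ and $1-z$ gives $\psi(t-z)\in\langle\psi(t)\rangle$. Hence
$$
\psi(1-z/t)\in\langle\psi(t)\rangle\cap\langle\psi(z/t)\rangle=1,
$$
and $z/t$ is small. Now let $h=x_1\cdots x_n\in\fU$ satisfy $\psi(hz)\ne1$. For general $t$, we find in turn that $zt,x_nzt,\dots,hzt$, and $hz$ are small.

It follows that $\fU$ contains no small element, so $\fu=\fU\setminus\ker\psi$. Let $\mm$ consist of $0$ and of the cosets of $\fU$ which contain a small element. Every element of $\mm$ with nontrivial image is small. For $z\in K^\times\setminus\fU$, exactly one of $z,1/z$ lies in $\mm$.

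{\em Step 3.} We claim that for $z\in\mm$ we have $1-z\in\fU$, $\sigma(1-z)=1$, and $\psi(1-z)=1$. Suppose that $\psi(z)\ne1$. Take $t\in\fu$ independent of $z$, and put $t'=t(1-z)$. Then
$$
1-t'=(1-t)\Bigl(1-\frac{zt}{t-1}\Bigr).
$$
Both $z$ and $zt/(t-1)$ are small, so $\psi(t')=\psi(t)$ and $\psi(1-t')=\psi(1-t)$. Hence $t'\in\fu$ and $\sigma(t')=\sigma(t)$, as required. The case $\psi(z)=1$ reduces to this one, since for $t\in\fu$
$$
1-z=(1-zt)\Bigl(1-\frac{z(1-t)}{1-zt}\Bigr).
$$

{\em Step 4.} Put $\mo=\fU\cup\mm$. For nonzero $z,z'\in\mm$, Step 3 gives
$$
1-zz'=(1-z)\Bigl(1+\frac{z(1-z')}{1-z}\Bigr)\in\fU.
$$
If $1/(zz')$ were in $\mm$, then $1-1/(zz')\in\fU$, and so $zz'\in\fU$, which is absurd. Thus $\mo$ is closed under multiplication. If $h\in\fU$ and $1+h\notin\mo$, then $z=1/(1+h)\in\mm$ and $hz=1-z\in\mm\cap\fU$, again absurd. So $1+\mo\subseteq\mo$. Therefore $\mo$ is a valuation ring, with units $\fU$ and maximal ideal $\mm$.

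Put $\sigma=0$ on $\mm$. To see that $\sigma:\mo\to\Lambda$ is a ring homomorphism, it suffices to check $\sigma(1-h)=1-\sigma(h)$. By \eqref{eqn:sigma} and Step 3, we may assume that $h$ and $1-h$ lie in $\fU\cap\ker\psi$. For $t\in\fu$, both $h/t$ and $(1-t)/(1-h)$ are then in $\fu$. Hence
$$
\sigma(t)-\sigma(h)=\sigma(t-h)=\sigma(1-h)-\sigma(1-t),
$$
which is the required identity.

In the toric case the residue field of $\mo$ is therefore $\Q$. Then $\fU=\Q^\times(1+\mm)\subseteq\ker\psi$, a contradiction. In the other case, $\sigma$ is a place with values in $L$, and $\psi=\sigma^r$ on $\fu$, hence on $\fU=\mo^\times$.
\end{proof}

\section{Proof of the main theorem}
\label{sect:proof}

We now prove Theorem~\ref{thm:main}. The case $d=0$ is trivial, so let $d\ge1$, and put
$$
m=(4d+4)^3,\qquad\tau=2(d+1)^3.
$$
Since $q\ge m^7\ge6(m^3+1)^2$, the results of Section~\ref{sect:flag} apply for all $e\le m^3$. By \eqref{eqn:hyp}, the results of Section~\ref{sect:lines} apply to $w\psi:=w\circ\psi$, for every valuation $w$ of $L$. We will enlarge $l$ three times; this preserves \eqref{eqn:hyp}. All extensions of $l$ denoted by $l_j$, $l'$ or $N$ are algebraically closed subfields of $L$.

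\medskip

{\em Step 1. After an extension of $l$ of transcendence degree $\le md$, all $w\psi$ have weight $\le m^3$.}

Assume the contrary and put $l_0=l$. By Proposition~\ref{prop:flag}, we can choose successively, for $j=1,\dots,m$:
\begin{itemize}
\item a valuation $w_j$ of $L$, trivial on $l_{j-1}$;
\item a line $\ml_j=\ml(1,x_j)$ on which $w_j\psi$ is not constant outside any set of $m^3$ points;
\item the algebraic closure $l_j$ of $l_{j-1}(\psi(\ml_j))$.
\end{itemize}
Define a valuation $w$ inductively: on $l_j$, compose $w_j$ with an extension of $w|_{l_{j-1}}$ to the residue field of $w_j|_{l_j}$. Finally, extend $w$ to $L$. Then
\begin{equation}
\label{eqn:comp}
f\in l_j^\times,\quad w(f)\in w(l_{j-1}^\times)\quad\Longrightarrow\quad w_j(f)=0.
\end{equation}
By Proposition~\ref{prop:local}, there is a subspace $V_0$ of dimension $<m$ modulo which $w\psi$ is constant outside $m^3$ points of each line. On $\ml_j$, two of the remaining points have different values under $w_j\psi$. By \eqref{eqn:comp}, $V_0$ meets $w(l_j^\times)\setminus w(l_{j-1}^\times)$, for every $j$. Thus $\dim V_0\ge m$, a contradiction.

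\medskip

{\em Step 2. Stabilizing the weight.}

Let $e(l')$ be the maximal weight of $w\psi$, over all $w$ trivial on $l'$. As long as an extension of $l$ of transcendence degree $\le\tau$ lowers this number, we pass to it. After at most $m^3$ such extensions,
\begin{equation}
\label{eqn:stable}
e(l')=e(l)=:e,\quad\text{whenever }\trdeg_ll'\le\tau.
\end{equation}
If $e=0$, then $\psi$ is trivial. So let $e\ge1$.

\medskip

{\em Step 3. We have $e\le d$.}

Put $n=\min(e,d+1)$. By \eqref{eqn:stable} and Proposition~\ref{prop:flag}, we can repeat the construction of Step 1 for $j=1,\dots,n$, with $w_j\psi$ not constant outside any $e-1$ points of $\ml_j$. Write $w\psi=\sum_{i=1}^e\phi_i\circ\nu_i$. By \eqref{eqn:comp}, $w_j\psi$ is constant on $\ml_j$ outside the special points of the $\nu_i$. So there are $e$ distinct special points on $\ml_j$, and at each of them $w_j\psi$ differs from this constant.

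Let $y_j$ be the ratio of the special point of $\nu_j$ on $\ml_j$ to a nonspecial point. Then $\nu_j(y_j)>0$, and $\nu_i(y_j)=0$ for $i\ne j$. By \eqref{eqn:comp}, the vectors $w\psi(y_j)$ are linearly independent.

Consider the star $U_0,\dots,U_n$ defined by $W_0=k$ and $W_j=k+ky_j^{-1}$. Since $e(n+1)<q$, it has a pencil with $\nu_i(f_j)=\nu_i(U_j)$, for all $i,j$. Then
$$
w\psi(f_j/f_0)=\phi_j(\nu_j(y_j))=w\psi(y_j),\quad j=1,\dots,n.
$$
The $f_j$ are collinear, so $n\le d$. Hence $e\le d$.

\medskip

{\em Step 4. Let $k\subseteq F\subseteq K$ and $\trdeg_kF\le2(d+1)^2$. Then $\psi|_{F^\times}$ has a presentation of length $e$ modulo some $N$ with $\trdeg_lN\le e$.}

Let $l'$ be the algebraic closure of $l(\psi(F^\times))$. Applying \eqref{eqn:abh} to the characters $w\psi$, we get
\begin{equation}
\label{eqn:lip}
\trdeg_ll'\le e\trdeg_kF\le\tau.
\end{equation}
By \eqref{eqn:stable}, there is a valuation $w$, trivial on $l'$, such that $w\psi$ has weight $e$. Refining $w$ does not lower the weight, so we may assume that its residue field is $l'$. Let $\nu_1,\dots,\nu_e$ be the valuations attached to $w\psi$ by Lemma~\ref{lemm:canon}, and put $R=\bigcap\mo_{\nu_i}$. Taking residues with respect to $w$, we obtain
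$$
\bar\psi:R^\times\to l'^\times/l^\times,
$$
which agrees with $\psi$ on $R^\times\cap F$.

Let $w'$ be any valuation of $l'$, and $w''$ the composite of $w$ and $w'$. By maximality of $e$, the character $w''\psi$ factors through some $\mu_1,\dots,\mu_e$. So does $w\psi$, and we may assume $\mo_{\mu_i}\subseteq\mo_{\nu_i}$. Thus $w'\bar\psi$ vanishes on $\bigcap\mo_{\mu_i}^\times$, which contains $\bigcap(1+\mm_{\nu_i})$. Since $w'$ is arbitrary, $\bar\psi$ factors through the surjection $R^\times\to\prod\KK_{\nu_i}^\times$. Denote its components by
$$
\bar\psi_i:\KK_{\nu_i}^\times\to l'^\times/l^\times .
$$

Each $w'\bar\psi_i$ factors through a single valuation, the one induced by $\mu_i$ on $\KK_{\nu_i}$. For any valuation, one of $x$, $1-x$, $x/(1-x)$ is a unit. Hence no $w'$ takes linearly independent values on $\bar\psi_i(x)$ and $\bar\psi_i(1-x)$, and Proposition~\ref{prop:one} applies to $\bar\psi_i$. So $\bar\psi_i$ is elementary modulo a field of transcendence degree $\le1$. Let $N$ be the algebraic closure of the compositum of these fields. Compose each $\nu_i$ with the valuation or place given by the proposition, and restrict to $F$. This is the required presentation.

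\medskip

{\em Step 5. After an extension of $l$ of transcendence degree $\le\tau$, the map $\psi|_{F^\times}$ has a presentation of length $e$ whenever $\trdeg_kF\le2d+2$.}

Assume the contrary and put $l_0=l$. Using \eqref{eqn:lip}, choose successively such fields $F_1,\dots,F_{e+1}$, so that $\psi|_{F_j^\times}$ has no presentation of length $e$ modulo $l_{j-1}$; here $l_j$ is the algebraic closure of $l_{j-1}(\psi(F_j^\times))$. Step 4, applied to the compositum of the $F_j$, gives a presentation $\prod\sigma_i^{r_i}$ modulo some $N$.

The $e+2$ numbers $\trdeg_{l_j}(Nl_j)$ are nonincreasing and lie between $0$ and $e$. So they agree for some consecutive indices $j-1$ and $j$. Then a transcendence basis of $Nl_{j-1}$ over $l_{j-1}$ extends to one of $L$ over $l_j$. Take a valuation, trivial on $l_j$, with linearly independent values on this basis. Its place $\pi:L\to l_j\cup\{\infty\}$ is the identity on $l_j$ and maps $N$ into $l_{j-1}\cup\{\infty\}$.

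Replace each $\sigma_i$ by $\pi\circ\sigma_i$, refining its valuation accordingly. Let $u\in F_j$ be a unit for the resulting $e$ valuations, $f\in l_j$ a lift of $\psi(u)$, and $n$ a common denominator of the $r_i$. Then
$$
f^n=c\prod\sigma_i(u)^{nr_i},\quad\text{with } c\in N^\times .
$$
All terms other than $c$ are units for $\pi$, so $\pi(c)\in l_{j-1}^\times$. Applying $\pi$, we obtain a presentation of $\psi|_{F_j^\times}$ of length $e$ modulo $l_{j-1}$, a contradiction.

\medskip

{\em Step 6. Gluing.}

For $F$ as in Step 5, let $s(F)\le e$ be the number of places in a reduced presentation of $\psi|_{F^\times}$. By Lemma~\ref{lemm:indep}, it is well defined. For $F\subseteq F'$, the places for $F$ are obtained by restricting those for $F'$ and reducing. So $s(F)\le s(F')$, and in case of equality no place is collected or omitted.

Starting from $k$ and adjoining at most $e$ pairs of elements, we find a field $F_0$ with $\trdeg_kF_0\le2d$ such that
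$$
s(F_0(y,z))=s(F_0)=:s,\quad\text{for all }y,z\in K.
$$
Fix the pairs $(\sigma_i,r_i)$ for $F_0$. If $F_0\subseteq F\subseteq F_0(y,z)$, then each $\sigma_i$ has a unique extension $\sigma_i^F$ occurring in a reduced presentation for $F$, and its exponent is $r_i$. The Frobenius ambiguity disappears because $\sigma_i$ is nonconstant. By uniqueness, these extensions are compatible with restriction. Thus
$$
y\mapsto\sigma_i^{F_0(y)}(y)
$$
is a place on every $F_0(y,z)$, hence a place of $K$. Denote it by $\sigma_i$ and its valuation by $\nu_i$.

Extend $\sigma_i^{r_i}$ from $\mo_{\nu_i}^\times$ to a homomorphism $\psi_i$ on $K^\times$, and put $\psi'=\psi/(\psi_1\cdots\psi_s)$. On each $F_0(x)$, the character $\psi'$ factors through $\nu_1,\dots,\nu_s$ and $e-s$ other valuations. So it satisfies the hypothesis of Proposition~\ref{prop:flag}, with $t=e-s$, on all lines $\ml(1,x)$ and hence on all lines. It follows that $\psi'$ factors through $\nu_1,\dots,\nu_s$ and at most $e-s$ further valuations of $K$. Thus $\psi$ has a presentation of length $e\le d$.

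The total transcendence degree of our extensions of $l$ is at most
$$
md+m^3\tau+\tau\le m^4=(4d+4)^{12}.
$$
This proves Theorem~\ref{thm:main}. \qed

\begin{proof}[Proof of Corollary~\ref{coro:growth}]
By \eqref{eqn:abh}, property (c) with $e$ factors gives $\delta(n)\le en+O(1)$. So (c) implies (b), and clearly (b) implies (a). Let $k_0$ be the algebraic closure of $\F_p$ in $K$.

Suppose that $k_0$ is finite and that (a) holds for $n$. Let $k$ be the extension of $k_0$ of degree $n$. Then $K'=K\otimes_{k_0}k$ is a field; let $\psi'$ be the composition of $\psi$ with the norm from $K'$ to $K$. For $x\in K'$ and $a\in k$, the norm of $x-a$ lies in the field generated over $k_0$ by the $n$ coordinates of $x$ in a basis of $k$ over $k_0$. So Theorem~\ref{thm:main} applies to $\psi'$, with $d=\delta(n)$. On $K^\times$ we have $\psi=(\psi')^{1/n}$, which gives (c).

Suppose that $k_0$ is infinite. Then (a) implies $\delta(1)<\infty$, and this implies (c), by Theorem~\ref{thm:main}. Let $e$ be the least number of factors. For the lower bound on $\delta$ we may assume $e\ge1$. Let $M$ have finite transcendence degree over $l$. Applying Theorem~\ref{thm:main} modulo $M$, with $d=e-1$, we see that some $\psi(k_0(x)^\times)$ has dimension $\ge e$ over $M$. Choosing $n$ such elements successively gives $\delta(n)\ge en$.
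\end{proof}

\end{document}
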